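\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage[colorlinks=true]{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acrys}{A_{\mathrm{crys}}}
\newcommand{\Bcrys}{B_{\mathrm{crys}}}
\newcommand{\Bmax}{B^+_{\mathrm{max}}}
\newcommand{\Gal}{\mathrm{Gal}}
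\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\site}{(\mO_K,\varpi^{\N})^{\log}_{\Prism}}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Period matrices and lattices in semistable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Du--Liu and Yao that log prismatic $F$-crystals on $(\mO_K,\varpi^{\N})$ classify lattices in semistable Galois representations. The Breuil--Kisin module of a lattice is obtained by expanding a period matrix in a topological basis of $\Ainf$ over $W(k)[\![u]\!]$. The proof uses no slope theory, and assumes neither Kisin's theorem nor Fargues's classification.
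\end{abstract}

\maketitle

\section{Introduction}

Fix a complete discretely valued field $K$ of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$, and a uniformizer $\varpi\in\mO_K$. Bhatt and Scholze \cite{BScrystal} classified lattices in crystalline $\Gal_K$-representations by prismatic $F$-crystals. Du and Liu \cite{DuLiu} obtained the semistable analogue on the strict log prismatic site, and Yao \cite[Theorem 1.1]{Yao} gave a second proof, on a larger site. Our purpose is to prove this result by linear algebra over period rings.

\begin{theorem}\label{thm:main}
The \'etale realization is an equivalence
\[
T_{\st}\colon \mathrm{Vect}^{\varphi}\big(\site,\mO_{\Prism}\big)\xrightarrow{\ \sim\ }\mathrm{Rep}^{\st}_{\Z_p}(\Gal_K)
\]
between log prismatic $F$-crystals and Galois stable $\Z_p$-lattices in semistable representations.
\end{theorem}

The site is recalled in Definition \ref{def:site} and Remark \ref{rem:site}. There is no restriction on $p$, on the ramification of $K$, or on the Hodge--Tate weights, and the proof also covers the strict site.

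The new step is a factorization of matrices. Let $\fS_{\an}\supset\fS=W(k)[\![u]\!]$ be the ring of functions on the closed disc $|u|\le|\varpi|$, embedded in the period ring $\Bmax$ by $u\mapsto[\varpi^\flat]$. Let $E$ be the Eisenstein polynomial of $\varpi$, let $G_\infty\subset\Gal_K$ be the stabilizer of $\varpi^\flat$, and put $\nu=[\epsilon^{1/p}]-1$.

\begin{theorem}\label{thm:factor}
Let $P\in\GL_d(\Bmax[1/\nu])$. Suppose that $P^{-1}\varphi(P)\in\GL_d(\fS_{\an}[1/E])$, and that $P\,g(P)^{-1}\in\GL_d(\Z_p)$ for all $g\in G_\infty$. Then
\[
P\in\GL_d(\Ainf[1/\nu])\cdot\GL_d(\fS_{\an}).
\]
\end{theorem}

To construct an $F$-crystal from a representation one must produce an integral Frobenius module, and then a descent datum on it. For the first task, \cite{DuLiu} and its extension \cite{DLMS} rely on the theory of Kisin \cite{Kisin}, which rests on Kedlaya's slope filtrations. The proofs in \cite{BScrystal,Yao} use slopes of Frobenius modules directly, and also use Fargues's classification of Breuil--Kisin--Fargues modules. For the second task, \cite{BScrystal} uses the Beilinson fiber sequence, and \cite{Yao} a logarithmic version of it together with log quasisyntomic descent. Du and Liu use instead a contraction property of Frobenius, which they obtain from a detailed study of the self-product of $\fS$. Pham \cite{Pham} proved this property for all transversal prisms. He thereby removed the fiber sequence from the crystalline proof, while keeping the slope theory.

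We show that the contraction property accomplishes the first task as well. Here is the idea, with powers of $\nu$ suppressed. For $P$ as in Theorem \ref{thm:factor}, the matrix $(P\otimes1)(1\otimes P^{-1})$ is fixed by Frobenius. Contraction, and a check at Galois points to remove powers of $p$, put its entries in $\Ainf\widehat\otimes_{\fS}\Ainf$. Apply an $\fS$-linear form $\lambda\colon\Ainf\to\fS$ to the second factor. We find that $P\cdot\lambda(P^{-1})$ has entries in $\Ainf$, while $\lambda(P^{-1})$ has entries in $\fS_{\an}$. As $\lambda$ varies, the columns of $\lambda(P^{-1})$ therefore supply enough elements of the Breuil--Kisin module. The descent datum is then given by an explicit formula.

None of the results just reviewed is assumed below; in particular we prove the contraction property. Nor do we need the classification of Laurent $F$-crystals or of \'etale $\varphi$-modules over $k(\!(u)\!)$. We use the foundations of prisms and log prisms \cite{BS,Koshikawa} and of period rings \cite{Fontaine1,Fontaine2}, together with flat descent, Lang's theorem, Weierstrass preparation and the spectral radius formula. Kisin's theorem that semistable lattices have finite $E$-height comes out as a consequence (Section \ref{sec:BK}). Unlike \cite{Kisin,BScrystal}, we start from a representation and not from a weakly admissible module, so we do not reprove that weak admissibility implies admissibility.

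\begin{remark}[Origins of the arguments]
Proposition \ref{prop:bounded} is the result of Du--Liu and Pham. Subsection \ref{ss:admissible} is Dwork's trick as used by Breuil \cite{Breuil}, and Subsection \ref{ss:modification} is the construction of Berger and Kisin \cite{Berger,Kisin}, restricted to a small disc; both also appear in \cite{Yao}. The nearest precedent for Theorem \ref{thm:factor} is Kedlaya's descent of \'etaleness from the extended Robba ring \cite[Theorem 3.1.3, Proposition 3.3.4]{Kedlaya}, which also bounds solutions of a Frobenius equation over a tensor square. Genestier and Lafforgue \cite{GL} construct Breuil--Kisin modules without slope filtrations by a different method, starting from weak admissibility. In the crystalline case, Guo \cite{Guo} has recently expressed them as Galois invariants using a prismatic period ring, which he analyzes with the Nygaard filtration and Tate--Sen theory.
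\end{remark}

\subsection*{Notations}
Put $W=W(k)$, $K_0=W[1/p]$ and $e=[K:K_0]$, and let $\varphi(u)=u^p$. Let $C$ be a completed algebraic closure of $K$. Choose $\varpi^\flat=(\varpi,\varpi^{1/p},\dots)$ and $\epsilon=(1,\zeta_p,\dots)$ in $\mO_C^\flat$. We regard $\Ainf=W(\mO_C^\flat)$ as an $\fS$-algebra by $u\mapsto[\varpi^\flat]$, so that $E$ generates the kernel of $\theta\colon\Ainf\to\mO_C$. Set
\[
\mu=[\epsilon]-1,\qquad \nu=\varphi^{-1}(\mu),\qquad \xi=\mu/\nu,\qquad t=\log[\epsilon].
\]
Then $\xi$ is a unit multiple of $E$, and $\theta(\nu)\ne0$. Define $c\colon\Gal_K\to\Z_p$ by $g(\varpi^\flat)=\epsilon^{c(g)}\varpi^\flat$. We have $c(gg')=c(g)+\chi(g)c(g')$, where $\chi$ is the cyclotomic character. The map $c$ is surjective, because every $X^{p^n}-\varpi$ is irreducible over $K$. Maps are applied to matrices entrywise, and morphisms of prisms are written in the direction of ring maps.

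\section{Log prismatic $F$-crystals as matrices}

\subsection{The site}
A pre-log prism $(R,I,\alpha\colon M\to R)$ in the sense of \cite{Koshikawa} carries a map $\delta_{\log}\colon M\to R$, vanishing on the identity, such that
\[
\delta(\alpha(m))=\alpha(m)^p\delta_{\log}(m),\qquad
\delta_{\log}(mm')=\delta_{\log}(m)+\delta_{\log}(m')+p\,\delta_{\log}(m)\delta_{\log}(m').
\]
This map extends to the associated log structure on $\spf R$, with $\delta_{\log}(x)=\delta(x)/x^p$ for a unit $x$. The result is the associated log prism. All log prisms are integral.

\begin{definition}\label{def:site}
An object of $\site$ is a bounded integral pre-log prism $(R,I,M)$ with a map of pre-log rings $(\mO_K,\varpi^{\N})\to(R/I,M)$, which need not be strict. A morphism is a morphism of the associated log prisms over $(\spf\mO_K,\varpi^{\N})^a$.

An \emph{$F$-crystal} $\mE$ assigns to each object a finite projective $R$-module $\mE(R)$ and an isomorphism $(\varphi^*\mE(R))[1/I]\cong\mE(R)[1/I]$, functorially and compatibly with base change.
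\end{definition}

\begin{remark}[Conventions]\label{rem:site}
The covers used in \cite{Yao} are $(p,I)$-completely faithfully flat on rings. By flat descent, vector bundles on the site are crystals as above (cf.\ \cite[Proposition 2.7]{BScrystal}), so the topology plays no further role.

Although \cite[Definition 2.1]{Yao} is worded in terms of pre-log prisms, morphisms must be taken on the associated log prisms. If they had to fix the image of $\varpi$ in $M$, then $\Gal_K$ would not act on $\Ainf$, and the self-product of $\fS$ would be $\fS$. Our reading is the one used in that paper: the Galois action is defined on associated log prisms in \cite[Example 3.6]{Yao}, and the self-product in \cite[Section 5.2]{Yao} is the ring $\fS^{(1)}$ below.
\end{remark}

We regard $(\fS,(E),u^{\N})$ and $(\Ainf,(E),u^{\N})$ as objects, with $\delta_{\log}=0$ on $u^{\N}$. The group $\Gal_K$ acts on the second, with $g$ multiplying the generator of the log structure by $[\epsilon]^{c(g)}$.

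\subsection{Descent from the Breuil--Kisin prism}
The next two statements are standard for the strict site \cite[Section 5]{DuLiu}. We use the following case of \cite[Proposition 3.13]{BS}. Let $(R,I)$ be a bounded prism, and extend its $\delta$-structure to $R[x]$ in any way. Among bounded prisms over $R$ with a $\delta$-map from $R[x]$ such that $x\equiv1\bmod I$, there is an initial one, $R[x]\{\frac{x-1}{I}\}^\wedge$. It is $(p,I)$-completely flat over $R$, and its formation commutes with base change.

\begin{lemma}\label{lem:coproduct}
Every object $R$ has a coproduct $R_{\fS}$ with $\fS$. The map $R\to R_{\fS}$ is strict, $(p,I)$-completely faithfully flat, and compatible with base change in $R$.
\end{lemma}

\begin{proof}
Call a section of the log structure of $\spf R$ a \emph{lift} if it reduces modulo $I$ to the image of the generator of $\varpi^{\N}$. Lifts exist, and by integrality they form a torsor under $1+I$ \cite[Lemma 3.8]{Koshikawa}. Since $k$ is perfect, $W\to R/I$ lifts uniquely to $W\to R$, and this is a $\delta$-map. Hence a morphism $\fS\to R$ is the same as a lift $m$ with $\delta_{\log}(m)=0$; it sends $u$ to $\alpha(m)$.

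Now fix any lift $m$, and put $w=1+p\,\delta_{\log}(m)$. For a unit $x$, the equation $\delta_{\log}(xm)=0$ says that $\delta(x)=-x^p\delta_{\log}(m)/w$. Use this formula to define a $\delta$-structure on $R[x]$. By the first paragraph, $R_{\fS}=R[x]\{\frac{x-1}{I}\}^\wedge$, with the log structure pulled back from $R$, is the coproduct.

It remains to see that every point of $\spec R/(p,I)$ lifts to $R_{\fS}$. Such a point gives a $\delta$-map $R\to W(\kappa)$ with $\kappa$ a perfect field. The element $x=\prod_{n\ge1}\varphi^{-n}(w)^{-p^{n-1}}$ of $1+pW(\kappa)$ satisfies $\varphi(x)=x^p/w$, so it extends this map to $R_{\fS}$.
\end{proof}

In particular, the coproducts of two and three copies of $\fS$ are
\[
\fS^{(1)}=\fS[x]\Big\{\frac{x-1}{E}\Big\}^\wedge,\qquad
\fS^{(2)}=\fS[x_1,x_2]\Big\{\frac{x_1-1}{E},\frac{x_2-1}{E}\Big\}^\wedge,
\]
with $\delta(x)=\delta(x_i)=0$. The two maps $\iota_0,\iota_1\colon\fS\to\fS^{(1)}$ send $u$ to $u$ and $xu$. The three maps to $\fS^{(2)}$ send $u$ to $u$, $x_1u$ and $x_1x_2u$. We denote pullback along a morphism out of $\fS^{(1)}$ by substituting for $(u,x)$.

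\begin{proposition}\label{prop:matrices}
The category of $F$-crystals is equivalent to the category of pairs of matrices $F\in\GL_d(\fS[1/E])$, $Y\in\GL_d(\fS^{(1)})$, for varying $d$, such that
\begin{equation}\label{eq:FY}
Y\,\iota_1(F)=\iota_0(F)\,\varphi(Y),\qquad Y(u,x_1x_2)=Y(u,x_1)\,Y(x_1u,x_2).
\end{equation}
A morphism $(F,Y)\to(F',Y')$ is a matrix $b$ over $\fS$ with $bF=F'\varphi(b)$ and $\iota_0(b)Y=Y'\iota_1(b)$.
\end{proposition}

\begin{proof}
Given $\mE$, choose a basis $\mathbf e$ of $\mE(\fS)$, written as a row, and put $\varphi(\mathbf e)=\mathbf eF$ and $\iota_1(\mathbf e)=\iota_0(\mathbf e)Y$. Conversely, for any object $R$, the coproducts of $R$ with $\fS,\fS^{(1)},\fS^{(2)}$ are the first terms of the \v Cech nerve of $R\to R_{\fS}$, by Lemma \ref{lem:coproduct}. So $Y$ descends $R_{\fS}^d$ to a finite projective $R$-module, functorially in $R$. Morphisms descend likewise. So do the Frobenius and its inverse, which are maps of finite projective modules after twisting by a power of $I$. The two constructions are inverse by flat descent.
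\end{proof}

Since $R\to R_{\fS}$ is strict, the same pairs describe $F$-crystals on the strict site.

\subsection{The \'etale realization}\label{ss:etale}
This is the $\Gal_K$-module\footnote{In \cite{Yao} the ring $\Ainf$ is given the ideal $(\varphi(\xi))$ and the monoid $\N[1/p]$. Frobenius defines an equivariant map from our object to that one which is bijective on rings, so the functors agree.}
\[
T_{\st}(\mE)=\big(\mE(\Ainf)\otimes_{\Ainf}W(C^\flat)\big)^{\varphi=1}.
\]
As $C^\flat$ is algebraically closed, Lang's theorem gives $P\in\GL_d(W(C^\flat))$ with $\varphi(P)=PF$. Then $\mathbf eP^{-1}$ is a $\Z_p$-basis of $T_{\st}(\mE)$. Let $\rho\colon\Gal_K\to\GL_d(\Z_p)$ be the action in this basis. For $g\in\Gal_K$ define
\[
s_g\colon\fS^{(1)}\to\Ainf,\qquad u\mapsto[\varpi^\flat],\quad x\mapsto[\epsilon]^{c(g)}.
\]
The map $s_g\iota_0$ is the inclusion of $\fS$, and $s_g\iota_1$ is its composite with $g$. So $g(\mathbf e)=\mathbf e\,s_g(Y)$, and we have
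\begin{equation}\label{eq:P}
\varphi(P)=PF,\qquad \rho(g)\,g(P)=P\,s_g(Y).
\end{equation}
A morphism $b$ is sent to $P'bP^{-1}$. In particular $T_{\st}$ is faithful. The next lemma is a form of \cite[Lemma 4.26]{BMS}.

\begin{lemma}\label{lem:P}
We have $P\in\GL_d(\Ainf[1/\nu])$.
\end{lemma}

\begin{proof}
Choose $h$ with $\xi^hF^{\pm1}\in\Mat_d(\Ainf)$. Since $\varphi(\nu)=\xi\nu$, each row of $\nu^hP$ and each column of $\nu^hP^{-1}$ gives a vector $z$ over $W(C^\flat)$ with $\varphi(z)=Hz$ for some $H\in\Mat_d(\Ainf)$. Work modulo $p^n$, and choose a nonzero $a\in\mO_C^\flat$ such that $[a]z$ is integral. Then $\varphi([a^{1/p}]z)=H[a]z$ is integral, hence so is $[a^{1/p}]z$. By iteration, the first $n$ Teichm\"uller coordinates of the entries of $z$ have absolute value at most $|a|^{-1/p^j}$ for all $j$. Thus $z\in\Ainf^d$.
\end{proof}

\section{Frobenius equations over flat prisms}

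\subsection{The rings $R_{\an}$}
By a \emph{flat prism} we mean a nonzero bounded prism $R$ over $(\fS,(E))$ which is $(p,E)$-completely flat. The examples we need are $\fS$, $\fS^{(1)}$, $\fS^{(2)}$, the ring $\Ainf$ (in which $p,u$ is a regular sequence), and the $(p,u)$-completed tensor product
\[
\fA=\Ainf\widehat\otimes_{\fS}\Ainf.
\]
A flat prism $R$ is classically $(p,u)$-complete \cite[Lemma 3.7]{BS}, and $R/(p,u)^n$ is flat, hence free, over the Artin ring $\fS/(p,u)^n$. Choose a family $(a_i)$ in $R$ which contains $1$ and lifts a $k$-basis of $R/(p,u)$. Every $z\in R$ is then uniquely a sum
\[
z=\sum_i\lambda_i(z)\,a_i,\qquad \lambda_i(z)\in\fS,\quad\lambda_i(z)\to0\ \text{$(p,u)$-adically}.
\]
In particular $R$ and $R/E$ are $p$-torsion free and $p$-complete, and $R/p$ is $u$-torsion free and $u$-complete. Define
\[
R^\circ=R[E/p]^\wedge_p,\qquad R_{\an}=R^\circ[1/p],\qquad R_{\dR}=R[1/p]^\wedge_E,
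\]
where $R[E/p]=R[X]/(pX-E)\subset R[1/p]$. These rings are functorial for maps of prisms, whether $\fS$-linear or not. The element $\varphi(E)/p=\delta(E)+p^{p-1}(E/p)^p$ is a unit of $R^\circ$, so $\varphi$ extends to $R^\circ$, $R_{\an}$ and $R_{\an}[1/E]$.

\begin{example}\label{ex:disc}
Since $E\equiv u^e\bmod p$, the ring $\fS^\circ$ consists of the series $\sum w_nu^n/p^{\lfloor n/e\rfloor}$ with $w_n\to0$ in $W$. Hence $\fS\cap p^n\fS^\circ\subset(p,u)^n$, and $\fS_{\an}\subset K_0[\![u]\!]$ is the ring of functions on the disc $|u|\le|\varpi|$. By Weierstrass preparation and division, $\fS_{\an}$ is a principal ideal domain. Each maximal ideal is generated by an irreducible distinguished polynomial $f\in W[u]$, and $\fS_{\an}/f$ is the fraction field of $\fS/f$. Finally, $\fS_{\dR}=K[\![E]\!]$.
\end{example}

\begin{lemma}\label{lem:rings}
Let $R$ be a flat prism.
\begin{enumerate}
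\item The $\lambda_i$ extend to $\fS_{\an}$-linear maps $R_{\an}\to\fS_{\an}$ with no common kernel. We have $R\subset R_{\an}$, and $z\in R_{\an}$ lies in $R$ if and only if all $\lambda_i(z)$ lie in $\fS$. In particular $R\cap\fS_{\an}=\fS$.
\item The element $E$ is a nonzerodivisor in $R_{\an}$, we have $R_{\an}/E^m=R[1/p]/E^m$, and $R_{\an}\to R_{\dR}$ is injective. Hence $R_{\an}[1/E]\cap R_{\dR}=R_{\an}$ and $R\cap E^mR_{\an}=E^mR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\lambda_i$ extends to $R[E/p]\to\fS[E/p]$, and then to the completions. The ring $R^\circ/p=(R/(p,E))[X]$ is free over $\fS^\circ/p$ on the $a_i$. So $R^\circ$ is the $p$-completion of the free $\fS^\circ$-module on the $a_i$, with coordinates $\lambda_i$. If all $\lambda_i(z)$ lie in $\fS$, they tend to zero $(p,u)$-adically by Example \ref{ex:disc}, so they are the coordinates of an element of $R$.

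(2) By (1) and the case $R=\fS$, the element $E$ is a nonzerodivisor and $\bigcap_mE^mR_{\an}=0$. The ring $R[E/p]/X=R/E$ is $p$-torsion free and $p$-complete, so it equals $R^\circ/X$. Thus $R[1/p]\to R_{\an}$ is an isomorphism modulo $E$, hence modulo $E^m$. The last equality holds because $R/E^m$ is $p$-torsion free.
\end{proof}

\begin{example}\label{ex:Bmax}
For $R=\Ainf$, the inclusion $R_{\an}\subset R_{\dR}$ is $\Bmax\subset B_{\dR}^+$. We have $\Acrys\subset\Ainf^\circ$. Since $\mu\in p\nu\Ainf^\circ$, the sum $t/\mu=\sum_{n\ge0}(-\mu)^n/(n+1)$ lies in $1+\nu\Ainf^\circ$. It is a unit, as $\nu$ is nilpotent in $\Ainf^\circ/p$. Hence
\[
\Ainf[1/\mu]\subset\Bcrys\subset\Bmax[1/\mu]\subset B_{\dR}.
\]
\end{example}

\begin{lemma}\label{lem:intersect}
We have $\Ainf[1/\mu]\cap\fS_{\an}[1/E]=\fS[1/E]$ and $\Ainf[1/\nu]\cap\fS_{\an}[1/E]=\fS$.
\end{lemma}

\begin{proof}
The ideal $\mu\Ainf$ is the common kernel of the maps $\theta\varphi^n$, $n\ge0$ \cite[Proposition 5.1.3]{Fontaine1}. These maps extend to $\Bmax$. So $\Ainf\cap\mu\Bmax=\mu\Ainf$, and therefore $\Ainf[1/\mu]\cap\Bmax=\Ainf$. Together with $\Ainf\cap\fS_{\an}=\fS$, this gives the first equality. The second follows, since $\Ainf[1/\nu]\subset B^+_{\dR}$ and $\fS[1/E]\cap B_{\dR}^+=\fS$.
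\end{proof}

\subsection{Integrality of solutions}
The following is due to Du--Liu \cite[Section 2.2]{DuLiu} and, in this generality, to Pham \cite[Proposition 1.7, Lemma 1.8]{Pham}.

\begin{proposition}\label{prop:bounded}
Let $R$ be a flat prism. If $z\in R_{\an}^r$ satisfies $z=H\varphi(z)$ with $H\in\Mat_r(R[1/E])$, then $z\in R[1/p]^r$.
\end{proposition}

\begin{proof}
Since $\varphi(E/p)=\delta(E)+E^p/p$, an element of $\varphi(E^mR^\circ)$ has the form $p^m\sum_{j\ge0}b_j(E^p/p)^j$, with $b_j\to0$ $p$-adically in $R$. Splitting the sum at $j=m$ gives
\[
\varphi(R+E^mR^\circ)\subset R+E^{pm}R^\circ.
\]
Choose $h\ge0$ with $E^hH\in\Mat_r(R)$, and let $m>h$. By Lemma \ref{lem:rings}(2), after multiplying $z$ by a power of $p$ we may assume that it has entries in $R+E^mR^\circ$. Then $E^hz$ has entries in $R+E^{pm}R^\circ$. As $R\cap E^hR_{\an}=E^hR$, the entries of $z$ lie in $R+E^{pm-h}R^\circ$. Since $pm-h>m$, we can iterate. Thus the image of $z$ in $(R[1/p]/E^n)^r$ lies in $(R/E^n)^r$ for all $n$. We conclude because $R=\varprojlim R/E^n$ and $R_{\an}\subset R_{\dR}$.
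\end{proof}

Powers of $p$ are removed by testing at points. The \emph{Galois points} of $\fS^{(1)}$ are the maps $s_g$ for $g\in\Gal_K$. The \emph{Galois points} of $\fA$ are the maps $s_g\colon\fA\to\Ainf$, $a\otimes b\mapsto a\,g(b)$, for $g\in G_\infty$.

\begin{proposition}\label{prop:integral}
Let $R$ be $\fS^{(1)}$ or $\fA$, and let $z$ be as in Proposition \ref{prop:bounded}. If $s_g(z)\in\Ainf[1/\nu]^r$ for all Galois points $s_g$, then $z\in R^r$. If all $s_g(z)$ vanish, then $z=0$.
\end{proposition}

\begin{proof}
We know that $z\in R[1/p]^r$, and $\Ainf\cap p\Ainf[1/\nu]=p\Ainf$. After rescaling by a power of $p$, it is therefore enough to show the following: if $z\in R^r$ has nonzero reduction $\bar z$ modulo $p$, then some $s_g(z)$ is nonzero modulo $p$.

Give $(R/p)[1/u]$ the $u$-adic norm with unit ball $R/p$, which makes it a Banach ring. Let $\beta\ge1$ bound the entries of $H$ modulo $p$. Iterating the equation gives
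\[
0<\|\bar z\|\le\beta^{1+p+\dots+p^{n-1}}\max_j\|\bar z_j^{\,p^n}\|,
\]
so some $\bar z_j$ has nonzero spectral radius. The spectral radius is the maximum over all bounded multiplicative seminorms \cite[Theorem 1.3.1]{Berkovich}. Hence there is a map $R/p\to\mO_\Lambda$, with $\Lambda$ a complete algebraically closed nonarchimedean field, which sends $u$ to a pseudo-uniformizer and does not kill $\bar z$. Let $f\colon R\to W(\mO_\Lambda)$ be the corresponding $\delta$-map. We show that $f$ factors through a Galois point, which will finish the proof.

Since $\delta(u)=0$, the element $f(u)$ is a Teichm\"uller lift, and $f(E)$ is primitive of degree one. So $W(\mO_\Lambda)/f(E)=\mO_{C'}$ for a complete algebraically closed extension $C'$ of $K$ with tilt $\Lambda$. Maps $\Ainf\to W(\mO_\Lambda)$ of prisms over $\mO_K$ correspond to continuous $K$-embeddings $C\to C'$ \cite[Theorem 3.10]{BS}, and any two such embeddings differ by an element of $\Gal_K$.

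If $R=\fA$, the restrictions of $f$ to the two factors are thus of the form $\sigma$ and $\sigma g$. They agree on $u$, so $g\in G_\infty$ and $f=\sigma s_g$. If $R=\fS^{(1)}$, then $f(u)$ and $f(x)$ are the Teichm\"uller lifts of compatible systems of $p$-power roots of $\varpi$ and of $1$ in $C'$. As $c$ is surjective, we can choose an embedding $\sigma$ with $f(u)=\sigma([\varpi^\flat])$, and then $g$ with $f(x)=\sigma([\epsilon]^{c(g)})$. The universal property of $\fS^{(1)}$ gives $f=\sigma s_g$.
\end{proof}

\section{From $F$-crystals to semistable lattices}

\subsection{Period matrices}
Recall from \cite{Fontaine1,Fontaine2} that $B_{\st}$ is a polynomial ring $\Bcrys[\ell]$, with $\varphi(\ell)=p\ell$ and $g(\ell)=\ell+c(g)t$, and that its ring of Galois invariants is $K_0$. We embed it in $B_{\dR}$ by sending $\ell$ to $\log(u/\varpi)\in\fS_{\dR}$.

A \emph{period matrix} for a homomorphism $\rho\colon\Gal_K\to\GL_d(\Z_p)$ is a matrix $\Pi\in\GL_d(\Bcrys)$ such that, for some nilpotent $N\in\Mat_d(K_0)$,
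\begin{equation}\label{eq:period}
\rho(g)\,g(\Pi)=\Pi\exp(c(g)tN)\qquad\text{for all }g\in\Gal_K.
\end{equation}

\begin{lemma}\label{lem:period}
A homomorphism $\rho$ is continuous and semistable if and only if it has a period matrix. In that case $\Phi=\Pi^{-1}\varphi(\Pi)$ lies in $\GL_d(K_0)$, and $N\Phi=p\Phi\varphi(N)$. If $a\colon\rho\to\rho'$ is a map of such representations, then $\Pi'^{-1}a\Pi$ has entries in $K_0$.
\end{lemma}

\begin{proof}
Semistability means that some $\Omega\in\GL_d(B_{\st})$ satisfies $\rho(g)g(\Omega)=\Omega$ for all $g$. Given $\Omega$, the matrix $N=-\Omega^{-1}\,d\Omega/d\ell$ is Galois invariant, so it has entries in $K_0$. As $\Omega$ is polynomial in $\ell$, the matrix $N$ is nilpotent and
\begin{equation}\label{eq:Omega}
\Omega=\Pi\exp(-\ell N),\qquad\Pi=\Omega|_{\ell=0}.
\end{equation}
The invariance of $\Omega$ is then equivalent to \eqref{eq:period}. Conversely, a period matrix gives $\Omega$ by \eqref{eq:Omega}. It also forces $\rho$ to be continuous, since for large $n$ the map $g\mapsto t^n\rho(g)\in\Mat_d(\Bcrys^+)$ is continuous by \eqref{eq:period}. Finally, $\Omega^{-1}\varphi(\Omega)$ and $\Omega'^{-1}a\Omega$ are invariant, so they have entries in $K_0$. Comparing coefficients of $\ell^0$ and $\ell^1$ gives the remaining claims.
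\end{proof}

\subsection{Semistability of the \'etale realization}\label{ss:admissible}
Let $\mS^{(1)}\subset K_0[\![u,x-1]\!]$ be the divided power ring consisting of the series
\[
\sum_{i,j\ge0}w_{ij}\,\frac{u^i}{\lfloor i/e\rfloor!}\,\frac{(x-1)^j}{j!},\qquad w_{ij}\to0\text{ in }W.
\]
The series not involving $x$ form Breuil's ring $\mS\subset\fS^\circ$. With $\varphi(u)=u^p$ and $\varphi(x)=x^p$, the pair $(\mS^{(1)},(p))$ is a prism, $\varphi(E)/p$ is a unit of $\mS$, and $p$ divides $\varphi(x-1)$. So the Frobenius of $\fS[x]$ extends uniquely to a map of prisms $\psi\colon\fS^{(1)}\to\mS^{(1)}$. The earlier formulas define maps $\iota_0,\iota_1\colon\mS\to\mS^{(1)}$ and $s_g\colon\mS^{(1)}\to\Acrys$. We have $\psi\iota_i=\iota_i\varphi$, and $s_g\psi=\varphi s_g$ by the universal property of $\fS^{(1)}$.

\begin{proposition}\label{prop:admissible}
Let $F,Y,P,\rho$ be attached to an $F$-crystal as in Subsection \ref{ss:etale}. Then $\rho$ has a period matrix $\Pi$ with $\Pi^{-1}P\in\GL_d(\fS_{\an}[1/E])$. In particular $T_{\st}$ takes values in $\mathrm{Rep}^{\st}_{\Z_p}(\Gal_K)$.
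\end{proposition}

\begin{proof}
Put $F_1=\varphi(F)\in\GL_d(\mS[1/p])$ and $\Phi=F_1|_{u=0}$, so that $F_1-\Phi$ is divisible by $u$ over $\mS[1/p]$. Consider
\[
U_n=F_1\varphi(F_1)\cdots\varphi^{n-1}(F_1)\cdot\big(\Phi\varphi(\Phi)\cdots\varphi^{n-1}(\Phi)\big)^{-1}.
\]
There is a constant $n_0$ such that $U_{n+1}^{\pm1}-U_n^{\pm1}$ has entries in $p^{-n_0(n+1)}u^{p^n}\mS$ for all $n$. Since $u^{p^n}\in\lfloor p^n/e\rfloor!\,\mS$, the $U_n$ converge to a matrix $U\in\GL_d(\mS[1/p])$ with $F_1\varphi(U)=U\Phi$. Set
\[
\Pi=\varphi(P)U=PFU,\qquad Y_1=\iota_0(U)^{-1}\psi(Y)\,\iota_1(U).
\]
By Lemma \ref{lem:P} we have $\Pi\in\GL_d(\Bcrys)$, and visibly $\Pi^{-1}P\in\GL_d(\fS_{\an}[1/E])$. Equations \eqref{eq:FY} and \eqref{eq:P} give
\[
Y_1=\Phi\,\varphi(Y_1)\,\Phi^{-1},\qquad\rho(g)\,g(\Pi)=\Pi\,s_g(Y_1).
\]

Expand $Y_1=\sum y_{ij}u^i(\log x)^j$ with $y_{ij}\in\Mat_d(K_0)$. Frobenius multiplies the $u$-adic order of $Y_1-Y_1|_{u=0}$ by $p$, so the first equation forces $y_{ij}=0$ for $i>0$. It also gives $y_{0j}=p^j\Phi\varphi(y_{0j})\Phi^{-1}$, and comparing norms shows that $y_{0j}=0$ for large $j$. Thus $Y_1=y(\log x)$ for a matrix $y$ of polynomials over $K_0$. As $\log x\in\mS^{(1)}$, we get $s_g(Y_1)=y(c(g)t)$.

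The second equation now gives $y(c(gg')t)=y(c(g)t)\,y(\chi(g)c(g')t)$. Since $c$ is surjective, $y((a+b)t)=y(at)y(bt)$ for all $a,b\in\Z_p$, and hence $y(X+X')=y(X)y(X')$ identically. As $y(0)$ is invertible, $y(X)=\exp(XN)$ for some $N\in\Mat_d(K_0)$. This $N$ is nilpotent because $y$ is polynomial.
\end{proof}

\subsection{Full faithfulness}

\begin{proposition}\label{prop:ff}
The functor $T_{\st}$ is fully faithful.
\end{proposition}

\begin{proof}
Let $a\colon\rho\to\rho'$ be a map between the realizations of $(F,Y)$ and $(F',Y')$. We must show that $b=P'^{-1}aP$ is a morphism. Its entries lie in $\Ainf[1/\nu]$ by Lemma \ref{lem:P}, and in $\fS_{\an}[1/E]$ by Proposition \ref{prop:admissible} and Lemma \ref{lem:period}. So they lie in $\fS$, by Lemma \ref{lem:intersect}. From \eqref{eq:P} we get $bF=F'\varphi(b)$. The matrix $z=\iota_0(b)Y-Y'\iota_1(b)$ then satisfies
\[
z=\iota_0(F')\,\varphi(z)\,\iota_1(F)^{-1},\qquad s_g(z)=P'^{-1}\big(a\rho(g)-\rho'(g)a\big)g(P)=0.
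\]
Hence $z=0$ by Proposition \ref{prop:integral}.
\end{proof}

\section{Proof of essential surjectivity}

\subsection{Factorization}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Put $F=P^{-1}\varphi(P)$, and choose $h\ge0$ such that $P_+=\nu^hP$ and $P_-=\nu^hP^{-1}$ have entries in $\Bmax$. Let $\lambda_i\colon\Bmax\to\fS_{\an}$ be the coordinates of Lemma \ref{lem:rings} for $R=\Ainf$. By that lemma,
\begin{equation}\label{eq:M}
\fM:=\{v\in\fS_{\an}^d : P_+v\in\Ainf^d\}=\{v\in\fS_{\an}^d:\lambda_i(P_+)v\in\fS^d\text{ for all }i\}.
\end{equation}
We will show that $\fM$ has an $\fS$-basis which is also a basis of $\fS_{\an}^d$.

\emph{Step 1: the columns of each $\lambda_i(P_-)$ lie in $\fM$.} Using the two maps $\Bmax\to\fA_{\an}$, form
\[
Z=(P_+\otimes1)(1\otimes P_-)\in\Mat_d(\fA_{\an}).
\]
We have $\varphi(P_+)=\xi^hP_+F$ and $\varphi(P_-)=\xi^hF^{-1}P_-$. Since $F$ has entries in $\fS_{\an}[1/E]$, we also have $F\otimes1=1\otimes F$. Therefore
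\[
\varphi(Z)=(\xi\otimes\xi)^hZ,
\]
and $\xi\otimes\xi$ is a unit multiple of $E^2$. For $g\in G_\infty$, the matrix $s_g(Z)=\nu^hg(\nu)^hP\,g(P)^{-1}$ has entries in $\Ainf$. By Proposition \ref{prop:integral}, $Z\in\Mat_d(\fA)$. The $\fS$-linear map $1\otimes\lambda_i\colon\fA\to\Ainf$ extends continuously to $\fA_{\an}\to\Bmax$, where it sends $b\otimes b'$ to $b\lambda_i(b')$. Applying it to $Z$ gives $P_+\lambda_i(P_-)\in\Mat_d(\Ainf)$, as required.

\emph{Step 2: $\fM$ is finitely generated of rank $d$.} If $v\in\fS_{\an}^d$ is killed by all $\lambda_i(P_+)$, then $P_+v=0$, so $v=0$. Hence among the rows of the matrices $\lambda_i(P_+)$ there are $d$ which are linearly independent over $\fS_{\an}$. By \eqref{eq:M} they embed $\fM$ in $\fS^d$. In the same way, among the columns of the $\lambda_i(P_-)$ there are $d$ which are linearly independent. They lie in $\fM$ by Step 1.

\emph{Step 3: the basis.} Let $f\in W[u]$ generate a maximal ideal of $\fS_{\an}$, as in Example \ref{ex:disc}. Then $\fS\cap f\fS_{\an}=f\fS$, so \eqref{eq:M} shows that $\fM\cap f\fS_{\an}^d=f\fM$. That is,
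\begin{equation}\label{eq:inject}
\fM/f\fM\hookrightarrow(\fS_{\an}/f)^d.
\end{equation}
Taking $f=u$, we see that $\fM/u\fM$ is torsion free, hence free, over $W$. As $\fM$ has no $u$-torsion, it is free over $\fS$ by Nakayama's lemma. Let the columns of $\Gamma\in\Mat_d(\fS_{\an})$ be a basis of $\fM$. Since $\fS_{\an}/f$ is the fraction field of $\fS/f$, the injection \eqref{eq:inject} shows that $\Gamma$ is invertible modulo $f$. This holds for every $f$, so $\Gamma\in\GL_d(\fS_{\an})$.

By construction $P_+\Gamma\in\Mat_d(\Ainf)$. By Step 1, each $\lambda_i(\Gamma^{-1}P_-)=\Gamma^{-1}\lambda_i(P_-)$ has entries in $\fS$, so $\Gamma^{-1}P_-\in\Mat_d(\Ainf)$ by Lemma \ref{lem:rings}(1). Thus $P\Gamma\in\GL_d(\Ainf[1/\nu])$.
\end{proof}

\subsection{The modification of Berger and Kisin}\label{ss:modification}
Let $\rho\colon\Gal_K\to\GL_d(\Z_p)$ be semistable, and let $\Pi,N,\Phi,\Omega$ be as in Lemma \ref{lem:period} and its proof. The columns of $\Omega$ are a $K$-basis of $D_{\dR}(\rho)$. Choose $J\in\GL_d(K)$ such that the columns of $\Omega J$ split the Hodge filtration, with the $i$-th column in degree $r_i$, and put $\Delta=\mathrm{diag}(E^{-r_i})$. The de Rham comparison isomorphism is a filtered isomorphism \cite{Fontaine2}, which means that
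\begin{equation}\label{eq:dR}
\Omega J\Delta\in\GL_d(B_{\dR}^+).
\end{equation}
Call a matrix $L\in\GL_d(\fS_{\an}[1/E])$ \emph{adapted} if
\[
L=\exp(-\ell N)\,J\Delta\,Q\qquad\text{for some }Q\in\GL_d(\fS_{\dR}).
\]
Adapted matrices exist. Indeed, intersect the lattice $\exp(-\ell N)J\Delta\,\fS_{\dR}^d$ with $\fS_{\an}[1/E]^d$. The result is dense in that lattice and lies between $E^n\fS_{\an}^d$ and $E^{-n}\fS_{\an}^d$ for some $n$. It is therefore free over $\fS_{\an}$, and a basis gives the columns of $L$. Note that adapted matrices are stable under right multiplication by $\GL_d(\fS_{\an})$.

Since $x-1$ is divisible by $E$ in $\fS^{(1)}$, the series $\log x$ converges in $\fS^{(1)}_{\an}$, and its sum agrees with the $E$-adic sum in $\fS^{(1)}_{\dR}$. Write $x^N=\exp(N\log x)$.

\begin{lemma}\label{lem:adapted}
If $L$ is adapted, then
\[
P:=\Pi L\in\GL_d(\Bmax[1/\nu]),\qquad Y:=\iota_0(L)^{-1}x^N\iota_1(L)\in\GL_d(\fS^{(1)}_{\an}).
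\]
\end{lemma}

\begin{proof}
Both claims hold after inverting $E$, the first by Example \ref{ex:Bmax}. By Lemma \ref{lem:rings}(2) it suffices to show that $P$ is invertible over $B_{\dR}^+$ and that $Y$ is invertible over $\fS^{(1)}_{\dR}$. For $P=\Omega J\Delta Q$ this is \eqref{eq:dR}. The maps $\iota_0,\iota_1\colon\fS_{\dR}\to\fS^{(1)}_{\dR}$ agree on $K_0$ and modulo $E$, so they agree on the separable extension $K$. Also $\iota_1(\ell)=\iota_0(\ell)+\log x$. The exponentials and $J$ therefore cancel in $Y$, leaving
\[
Y=\iota_0(Q)^{-1}\,\mathrm{diag}\big((E(u)/E(xu))^{r_i}\big)\,\iota_1(Q).
\]
Finally, $E(u)/E(xu)$ is a unit of $\fS^{(1)}$, because $\iota_1$ is a map of prisms.
\end{proof}

\subsection{The descent datum}\label{ss:descent}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:admissible} and \ref{prop:ff}, we only have to realize a given semistable $\rho$. Choose an adapted $L$, and define $P$ and $Y$ by Lemma \ref{lem:adapted}. Then
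\begin{equation}\label{eq:final}
F:=P^{-1}\varphi(P)=L^{-1}\Phi\varphi(L)\in\GL_d(\fS_{\an}[1/E]),\qquad\rho(g)\,g(P)=P\,s_g(Y),
\end{equation}
where the second equation follows from \eqref{eq:period}. For $g\in G_\infty$ we have $s_g(Y)=1$, so $P\,g(P)^{-1}=\rho(g)$. Theorem \ref{thm:factor} therefore applies. After multiplying $L$ on the right by an element of $\GL_d(\fS_{\an})$, we may assume that
\[
P\in\GL_d(\Ainf[1/\nu]).
\]
Now $F\in\GL_d(\Ainf[1/\mu])$, and so $F\in\GL_d(\fS[1/E])$ by Lemma \ref{lem:intersect}.

The pair $(F,Y)$ satisfies \eqref{eq:FY} over $\fS^{(1)}_{\an}[1/E]$ and $\fS^{(2)}_{\an}[1/E]$. The first identity amounts to $x^N\Phi=\Phi\,\varphi(x^N)$, which holds because $N\Phi=p\Phi\varphi(N)$. The second amounts to $(x_1x_2)^N=x_1^Nx_2^N$. In particular
\[
Y=\iota_0(F)\,\varphi(Y)\,\iota_1(F)^{-1},\qquad s_g(Y)=P^{-1}\rho(g)\,g(P)\in\GL_d(\Ainf[1/\nu]).
\]
Proposition \ref{prop:integral}, applied to $Y$ and to $Y^{-1}$, shows that $Y\in\GL_d(\fS^{(1)})$. Since $\fS^{(n)}[1/E]$ embeds in $\fS^{(n)}_{\an}[1/E]$, the pair $(F,Y)$ defines an $F$-crystal by Proposition \ref{prop:matrices}. Comparing \eqref{eq:final} with \eqref{eq:P}, we see that its \'etale realization is $\rho$.
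\end{proof}

\section{The Breuil--Kisin module of a lattice}\label{sec:BK}

The proof gives a formula for the value of the $F$-crystal on $\fS$, and recovers the finite height theorem of \cite{Kisin}.

\begin{corollary}
Let $T=T_{\st}(\mE)$ and $\fM=\mE(\fS)$. Let $D\subset T\otimes\Bcrys$ be the image of $D_{\st}(T[1/p])$ under $\ell\mapsto0$. Then
\[
\fM=\big(T\otimes_{\Z_p}\Ainf[1/\nu]\big)\cap\big(D\otimes_{K_0}\fS_{\an}[1/E]\big)
\]
inside $T\otimes\Bmax[1/\mu]$. If the Hodge filtration of $D_{\dR}(T[1/p])$ has its jumps in $[0,h]$, then $\varphi$ preserves $\fM$ and $E^h$ kills the cokernel of $\varphi^*\fM\to\fM$.
\end{corollary}

\begin{proof}
Use the notation of Subsection \ref{ss:descent}. The columns of $P$ are a basis of each of the three modules in the formula, which therefore follows from Lemma \ref{lem:intersect}. Since $\varphi(L)\in\GL_d(\fS_{\an})$, equation \eqref{eq:final} shows that $F$ has elementary divisors $E^{r_i}$ over $\fS_{\dR}$. If $0\le r_i\le h$, then $F$ and $E^hF^{-1}$ have entries in $\fS[1/E]\cap\fS_{\dR}=\fS$.
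\end{proof}

\end{document}
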